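\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Sharp lower bounds on $\overline{\omega}^2$]{Sharp lower bounds on the self-intersection of the dualizing sheaf for arithmetic surfaces with arbitrary fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\Ex{\mathbb{E}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\K{\mathcal{K}}
\newcommand\E{\mathcal{E}}
\newcommand\B{\mathcal{B}}
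\renewcommand\L{\mathcal{L}}
\renewcommand\O{\mathcal{O}}
\newcommand\Di{\mathfrak{D}}
\newcommand{\om}{\overline{\omega}}
\newcommand{\ldot}{\,.\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\operatorname{gs}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\br}{\mathrm{br}}

\begin{document}

\begin{abstract}
We bound the self-intersection $\om^2$ of the Arakelov dualizing sheaf from below on every minimal arithmetic surface of genus $g\ge2$, allowing non-reduced fibers and wild ramification. We remove the semipositivity hypothesis from a bound of K\"uhn and M\"uller and strengthen its conclusion. We then compare $\om^2$ with the minimal discriminant $\Di$. The inequality $\om^2>\frac{g-1}{2g+1}\log\Di$, whose coefficient is optimal, holds outside a subset of bounded height of the moduli space. With five sixths of this coefficient it holds without exception.
\end{abstract}
\maketitle

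\section{Introduction}

Throughout, $X$ is a smooth projective geometrically connected curve of genus $g\ge 2$ over a number field $K$ of degree $d$, and $\X$ is its minimal regular model over $\O_K$. We write $\om$ for $\omega_{\X/\O_K}$ with the Arakelov metric, and we ask how large the bad fibers of $\X$ force $\om^2$ to be. No condition is imposed on these fibers.

K\"uhn and M\"uller \cite{KM} attach a number $\beta_D$ to a $\Q$-divisor $D$ such that $(2g-2)D$ is canonical. It is computed from the intersection matrices of the fibers. Their main theorem gives $\om^2\ge\beta_D$, provided that $D$ avoids a certain finite set and that an auxiliary line bundle $\L_D$ is relatively semipositive. They verify the latter condition for reduced fibers, and they expect the inequality to hold on all minimal arithmetic surfaces. The semipositivity condition can fail, see Example~\ref{ex:star}. Nevertheless their expectation is correct. Once multiple components are weighted as in Remark~\ref{rk:mult}, the number $\beta=\beta_D$ does not depend on $D$, and in Definition~\ref{def:star} we obtain a number $\beta^*\ge\beta$ from the same data. Let $\omega_a^2$ be Zhang's admissible self-intersection \cite{Z93}, normalized relative to $K$. It is known to be positive.

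\begin{thm}\label{thm:beta}
Every minimal arithmetic surface of genus $g\ge2$ satisfies
\[
\om^2\;\ge\;\omega_a^2+\beta^*\;\ge\;\omega_a^2+\beta+\frac{g-1}{g}\sum_v\bigl(\omega\ldot(\X_v-\X_{v,\red})\bigr)\log N(v).
\]
In particular $\om^2>\beta$.
\end{thm}

Here $v$ runs over the finite places and $N(v)$ is the order of the residue field. The contribution of a non-reduced fiber can be exact in both inequalities, see Section~\ref{sec:twist}.

Intersection matrices detect neither the singularities of an integral fiber nor wild ramification. An invariant that detects both is the order $\delta_v$ of the Deligne discriminant. By a theorem of Saito \cite{Sa} it equals the Artin conductor,
\begin{equation}\label{eq:saito}
\delta_v=\chi_{\text{\'et}}(\X_{\bar v})-(2-2g)+\mathrm{Sw}_v ,
\end{equation}
where $\mathrm{Sw}_v$ is the Swan conductor of $H^1(X_{\bar K},\Q_l)$. We define the minimal discriminant $\Di$ by $\log\Di=\sum_v\delta_v\log N(v)$. We also use Zhang's $\varphi$-invariant \cite{Z10} and put
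\[
\varphi_\infty=\sum_{\sigma:K\to\CC}\varphi(X_\sigma)>0,\qquad
\gs(X)=\frac{2g+1}{2g-2}\,\omega_a^2-\varphi_\infty-\sum_v\varphi_v\log N(v).
\]
Zhang proved that $\gs(X)$ is the height of the canonical Gross--Schoen cycle and that it vanishes for hyperelliptic $X$. He conjectured that it is never negative.

\begin{thm}\label{thm:disc}
Every minimal arithmetic surface of genus $g\ge2$ satisfies
\begin{enumerate}[\upshape (i)]
\item $\displaystyle \om^2\ge\omega_a^2+\frac{g-1}{3g}\log\Di$;
\item $\displaystyle \om^2\ge\frac{g-1}{2g+1}\bigl(\log\Di+2\varphi_\infty+2\gs(X)\bigr)$;
\item $\displaystyle \om^2\ge\frac{g-1}{2g+1}\Bigl(\frac{5g+1}{6g}\log\Di+\varphi_\infty\Bigr)$.
\end{enumerate}
Equality holds in {\upshape(i)} and {\upshape(ii)} if all fibers are semistable and geometrically irreducible.
\end{thm}

Part (ii) suggests that the correct coefficient of $\log\Di$ is $\frac{g-1}{2g+1}$. For fibered algebraic surfaces this is the slope inequality of Cornalba--Harris and Xiao \cite{CH,Xi}. We prove its arithmetic counterpart outside a set of bounded height, without assuming Zhang's conjecture. Fix a Weil height $h\ge1$ for an ample line bundle on the coarse moduli space $\overline M_g$.

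\begin{thm}\label{thm:opt}
There are constants $c,C>0$, depending only on $g$ and $h$, such that
\[
\om^2\ge\frac{g-1}{2g+1}\log\Di+d\,\bigl(c\,h(X)-C\bigr)
\]
whenever $X$ is not hyperelliptic. The inequality
\begin{equation}\label{eq:slope}
\om^2>\frac{g-1}{2g+1}\log\Di
\end{equation}
holds if $h(X)>C/c$, and also if $X$ is hyperelliptic. Its coefficient is optimal: with a larger one it fails for curves over $\Q$ of arbitrarily large height, even if a constant is subtracted from the right hand side.
\end{thm}

Thus for fixed $g$ and $d$, the curves violating \eqref{eq:slope} lie in finitely many $\overline{\Q}$-isomorphism classes. We do not prove that there are none, and we do not make $c$ and $C$ explicit. By Theorem~\ref{thm:disc}(ii), Zhang's conjecture would imply \eqref{eq:slope} for all $X$.

For semistable $\X$, Zhang \cite{Z93} expressed $\om^2-\omega_a^2$ in terms of the reduction graphs. In that case Theorem~\ref{thm:disc}(i) and (ii) follow from inequalities of Cinkir \cite{Ci}, and the coefficient $\frac{g-1}{3g}$ already occurs in Moriwaki's work \cite{Mo2} on irreducible stable fibers. Improving on de Jong \cite{dJ}, Wilms \cite[Theorem~1.2]{W2} proved
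\begin{equation}\label{eq:wilms}
\omega_a^2\ge\frac{g-1}{2g+1}\Bigl(\varphi_\infty+\sum_v\varphi_v\log N(v)\Bigr),
\end{equation}
which we use for (iii). Explicit lower bounds on $\varphi_\infty$ are given in \cite{YYZ,W3}. These bounds on $\omega_a^2$ depend only on $X_{\bar K}$ and $d$, so they gain nothing from a bad fiber with potentially good reduction. Gao and Zhang \cite{GZ} bound $\gs(X)$ from below on a dense open subset of the moduli space. For semistable $\X$ this gives the inequality of Theorem~\ref{thm:opt} on that subset, whereas our statement covers all of $M_g$. Bost \cite{Bo} and Moriwaki \cite{Mo1} proved slope inequalities for a different metric on $\omega$. For non-semistable $\X$, Sun \cite{Su} obtained positivity of $\om^2$ by passing to a semistable model. The corresponding local terms for fibered algebraic surfaces are studied by Lu and Tan \cite{LT} and by Enokizono \cite{En}, who extends Moriwaki's slope inequality using moduli stacks and Morsification.

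Our main tool is Proposition~\ref{prop:key}. It bounds the change of the lattice of integral differentials under semistable reduction, and it needs no information about the ramification.

Sections~\ref{sec:vert}--\ref{sec:break} are local. In Section~\ref{sec:vert} we compare $\beta$ with $\beta^*$. In Section~\ref{sec:base} we define the contribution of a fiber to $\om^2-\omega_a^2$ and show that it is at least $\beta^*$, and in Section~\ref{sec:break} we compare it with $\delta_v$. Section~\ref{sec:heights} contains two height inequalities on the moduli space. The theorems are proved in Section~\ref{sec:proofs}, apart from the optimality statement, which is treated with other applications in Section~\ref{sec:apps}.

\section{Vertical divisors on minimal models}\label{sec:vert}

In Sections~\ref{sec:vert}--\ref{sec:break} we fix a finite place of $K$ and work over the completion $L$ of the maximal unramified extension of $K_v$, with ring of integers $\O$. We keep the name $\X$ for the minimal regular model over $\O$ and drop $v$ from the notation. The global numbers $\beta$ and $\beta^*$ are the sums of the local ones, weighted by $\log N(v)$.

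Write $\X_s=\sum_ib_i\Gamma_i$, let $\K$ be a canonical divisor on $\X$, and put
\[
a_i=(\K\ldot\Gamma_i),\qquad p_i=p_a(\Gamma_i),\qquad n_i=\sum_{j\ne i}(\Gamma_i\ldot\Gamma_j),\qquad \nu(i)=\frac{b_ia_i}{2g-2}.
\]
By minimality $a_i\ge0$, so $\nu$ is a probability measure on the set of components. We regard this set as an electrical network with conductances $c_{ij}=b_ib_j(\Gamma_i\ldot\Gamma_j)$ for $i\neq j$. For a real function $\phi$ on it, let $\langle\phi\rangle=\sum_i\phi(i)b_i\Gamma_i$. The Laplacian and the energy of $\phi$ are
\[
\Delta\phi(i)=\sum_{j\ne i}c_{ij}(\phi(i)-\phi(j))=-(\langle\phi\rangle\ldot b_i\Gamma_i),\qquad \E(\phi)=\int\phi\,\Delta\phi=-\langle\phi\rangle^2 .
\]
Here and on metrized graphs, $(x)$ is the Dirac measure at $x$, and we put $\|\Delta\phi\|^2=\E(\phi)$. Thus $\|(i)-(j)\|^2$ is the effective resistance $R_{ij}$.

Choose $\phi_i$ with $\Delta\phi_i=(i)-\nu$, and set
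\[
V_i=\langle\phi_i\rangle,\qquad u(i)=-V_i^2=\|(i)-\nu\|^2.
\]
Let $D$ be a $\Q$-divisor of degree one on $X$, with closure $D_\X$. Following \cite{KM}, let $V_D$ be a vertical divisor such that $D_\X+V_D-\frac{1}{2g-2}\K$ has degree zero on every component, and put
\[
U_D=\sum_i\bigl(2(V_D\ldot V_i)-V_i^2\bigr)\,b_i\Gamma_i,\qquad
\beta_D=\frac{1-g}{g}(2V_D+U_D)^2+2(\K\ldot U_D).
\]
We study this number through the quadratic functional and the measure
\[
J(\phi)=\E(\phi)+4g\int\phi\,\nu,\qquad m_\phi=2g\nu+\Delta\phi .
\]
They satisfy
\begin{equation}\label{eq:J}
J(\phi)-J(\phi')=\int(\phi-\phi')(m_\phi+m_{\phi'})=\E(\phi-\phi')+2\int(\phi-\phi')\,m_{\phi'} .
\end{equation}

\begin{lemma}\label{lem:beta}
The number $\beta=\beta_D$ equals $\frac{g-1}{g}J(u)$ for every $D$. Moreover
\[
m_u(i)=b_ia_i+2-t_i,\qquad\text{where }\ t_i=\sum_{j\ne i}c_{ij}R_{ij}\le n_i .
\]
\end{lemma}

\begin{proof}
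Adding a multiple of $\X_s$, we may assume that $V_D=\langle\phi\rangle$ with $\int\phi\,\nu=0$. Then $(\K\ldot V_D)=0$ and $(V_D\ldot V_i)=-\phi(i)$. Hence $2V_D+U_D=\langle u\rangle$ and $(\K\ldot U_D)=(2g-2)\int u\,\nu$, which proves the first claim.

Next, $u(j)=R_{ij}+u(i)+2(\phi_i(j)-\phi_i(i))$. Multiplying by $c_{ij}$ and summing over $j$ gives $\Delta u(i)=2-2\nu(i)-t_i$. Finally $c_{ij}R_{ij}\le1$, with equality if the edge $ij$ is a bridge.
\end{proof}

\begin{rk}\label{rk:mult}
In \cite{KM} the coefficients of $U_D$ are attached to $\Gamma_i$ instead of $b_i\Gamma_i$. This makes no difference for reduced fibers. In general the factor $b_i$ is needed if $\om^2\ge\beta_D$ is to hold for all $D$. Indeed, resolving a singular point $y^2=x^3+\pi^3$ on an otherwise smooth fiber gives a $(-2)$-curve $\Gamma$ of multiplicity two. Add to $D$ the $t$-th multiple of the divisor of a rational function with vertical part $\Gamma$. Without the factor $b_i$, the resulting $\beta_D$ grows like $t^2$.
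\end{rk}

The bundle $\L_D$ of \cite{KM} is $\O(\K+2D_\X-U_D)$. Its degree on $b_i\Gamma_i$ is $m_u(i)$, so it is relatively semipositive exactly when $m_u\ge0$. We now replace $u$ by a larger function for which this positivity is automatic.

A \emph{tail} is a maximal chain $i_1,\dots,i_l$ of consecutively adjacent components of arithmetic genus zero with $n_{i_1}=1$ and $n_{i_2}=\dots=n_{i_l}=2$. Its \emph{root} $i_{l+1}$ is the remaining neighbor of $i_l$. Since $\sum_ib_i(2p_i-2+n_i)=2g-2>0$, the fiber is not a chain of rational curves. Hence distinct tails are disjoint and no root lies on a tail. Components of a tail have self-intersection at most $-2$, so $(\X_s\ldot\Gamma_{i_k})=0$ gives
\begin{equation}\label{eq:tail}
2b_{i_1}\le b_{i_2}<\dots<b_{i_{l+1}}.
\end{equation}

\begin{defn}\label{def:star}
Put $w(i)=u(i)+1-1/b_i$. Let $w^*=w$ off the tails, and on each tail let
\[
w^*(i_k)=w(i_k)+(b_{i_1}-1)\sum_{j=k}^{l}\frac{1}{b_{i_j}b_{i_{j+1}}}.
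\]
We set $\beta^*=\frac{g-1}{g}J(w^*)$.
\end{defn}

\begin{lemma}\label{lem:mstar}
The measure $m^*=m_{w^*}$ is nonnegative and vanishes on the tails. If $b_i\ge2$, then $m^*(i)\ge n_i-2$.
\end{lemma}

\begin{proof}
We have $\langle w-u\rangle=\X_s-\X_{s,\red}$, so $\Delta(w-u)(i)=b_i(\Gamma_i^2+n_i)$. Adjunction and Lemma~\ref{lem:beta} give
\[
m_w(i)=b_i(2p_i-2+n_i)+2-t_i\ge 2b_ip_i+(b_i-1)(n_i-2),
\]
with equality on the tails. Thus the restriction of $m_w$ to a tail is the mass $1-b_{i_1}$ at $i_1$. Passing from $w$ to $w^*$ moves this mass to the root. This proves the claims on the tails.

Now let $i$ lie on no tail and be the root of $s$ tails. We drop the index $i$. By \eqref{eq:tail} we have $s=0$ if $b=1$, and in all cases
\begin{equation}\label{eq:mstar}
m^*\ge2bp+(b-1)(n-2)-s(b/2-1).
\end{equation}
If $s=n$, then all other components lie on tails, so $m^*$ is the total mass $2g$. This settles $n\le 3$, and for $n\ge4$ we get $m^*\ge b(n-4)/2+2\ge n-2$ from \eqref{eq:mstar}.

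Suppose that $s<n$. If $b=1$ or $(p,n)=(0,2)$, then $s=0$ and \eqref{eq:mstar} gives $m^*\ge0$, as required. Otherwise $b\ge2$, and $p\ge1$ or $n\ge3$. Then
\[
m^*\ge 2bp+b(n-3)/2+1\ge\max(0,n-2).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:comb}
Every function $\phi\ge w$ satisfies
\[
\frac{g-1}{g}J(\phi)\;\ge\;\beta^*\;\ge\;\beta+\frac{g-1}{g}\bigl(\K\ldot(\X_s-\X_{s,\red})\bigr).
\]
\end{prop}

\begin{proof}
We have $\phi\ge w=w^*$ on the support of $m^*\ge0$, so the first inequality follows from \eqref{eq:J}. If $b_i=1$, then $w^*(i)=u(i)$, by \eqref{eq:tail} when $i$ lies on a tail. If $b_i\ge2$, then $w^*(i)-u(i)\ge1-1/b_i$, and $m^*(i)+m_u(i)\ge b_ia_i\ge0$ by Lemmas~\ref{lem:beta} and~\ref{lem:mstar}. Hence \eqref{eq:J} gives $J(w^*)-J(u)\ge\sum_i(b_i-1)a_i$.
\end{proof}

\begin{ex}\label{ex:star}
Let $\X_s=2\Gamma_0+\Gamma_1+\dots+\Gamma_{2g+2}$, where all components are smooth rational curves and $\Gamma_1,\dots,\Gamma_{2g+2}$ are disjoint and meet $\Gamma_0$ once. Then $\nu=(0)$, $u(0)=0$, and $u(i)=\frac12$ for $i>0$. We find $m_u(0)=-2$, so no $\L_D$ is relatively semipositive. The function $w^*=w$ is the constant $\frac12$. Therefore $\beta=(g^2-1)/g$ and $\beta^*=2g-2$, and the second inequality of Proposition~\ref{prop:comb} is an equality.
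\end{ex}

\section{Semistable base change}\label{sec:base}

Every model of $X$ is dominated by a semistable one after a finite extension \cite{Li}. We apply this to the blow-up of $\X$ in the base ideal of $\omega_\X$. We obtain an extension $L'/L$ of some degree $n$, with ring of integers $\O'$, a regular semistable model $\Y/\O'$ with smooth components, and a morphism $\rho:\Y\to\X$, such that
\[
\Lambda=H^0(\X,\omega_\X)\otimes\O'
\]
generates an invertible subsheaf $\L\subset\rho^*\omega_\X$. Valuations are normalized so that $L$ has value group $\Z$. For $\O'$-lattices $\Lambda_1,\Lambda_2$ in the same vector space, $[\Lambda_1:\Lambda_2]$ is $1/n$ times the virtual length of $\Lambda_1/\Lambda_2$.

Let $G$ be the dual graph of $\Y_s$, with edges of length $1/n$. Write $\ell$ for its total length and $\ell_\br$ for the total length of its bridges. A vertex $y$ corresponds to a component $C_y$ of genus $q(y)$. Put
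\[
Q=\sum_yq(y)(y),\qquad K_G=2Q+\sum_y(\operatorname{val}(y)-2)(y).
\]
We identify divisors on $G$ with measures, and normalize the Laplacian by $\int\phi\,\Delta\phi=\int(\phi')^2dx=\E(\phi)$. Let $\mu$ be the admissible measure of $(G,K_G)$ and $g_\mu$ its Green function \cite[\S3]{Z93}, extended bilinearly to measures. Thus $\Delta g_\mu(\cdot,y)=(y)-\mu$ and $g_\mu(\mu,y)=0$. The function $\gamma(x)=g_\mu(x,x)$ satisfies
\begin{equation}\label{eq:adm}
\gamma+g_\mu(K_G,\cdot)=\int\gamma\,\mu,\qquad\text{so}\qquad\Delta\gamma=(2g-2)\mu-K_G .
\end{equation}
Zhang's invariants \cite{Z93,Z10} are
\[
\eps=\int\gamma\,\bigl((2g-2)\mu+K_G\bigr),\qquad
\varphi=-\frac{\ell}{4}+\frac14\int\gamma\,\bigl((10g+2)\mu-K_G\bigr).
\]

Vertical divisors on $\Y$ have the form $[\phi]=n\sum_y\phi(y)C_y$, where $\phi$ takes values in $\frac1n\Z$ at the vertices. We extend $\phi$ linearly to the edges; its slopes are integers. The multidegree of $\O([\phi])$ is $-\Delta\phi$. Define a measure $\nu_\phi$ of total mass one and a number $P(\phi)$ by
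\[
(2g-2)\nu_\phi=K_G-\Delta\phi,\qquad P(\phi)=\eps+2\int\phi\,K_G-\E(\phi).
\]
So $(2g-2)\nu_\phi$ is the multidegree of $\omega_\Y([\phi])$, and $n(P(\phi)-\eps)$ is the amount by which the self-intersection of this bundle exceeds that of $\omega_\Y$. Integration by parts and \eqref{eq:adm} give
\begin{align}
P(\phi)&=(2g-2)\int(\phi+\gamma)(\mu+\nu_\phi),\label{eq:P1}\\
P(\phi_1)-P(\phi_2)&=\E(\phi_1-\phi_2)+(4g-4)\int(\phi_1-\phi_2)\,\nu_{\phi_1}.\label{eq:P2}
\end{align}

\begin{defn}
Define $\alpha$ and $f$ by $\rho^*\omega_\X=\omega_\Y([\alpha])$ and $\L=\omega_\Y([f])$. We set
\[
e=P(\alpha),\qquad \Lambda_0=H^0(\Y,\omega_\Y),\qquad\chi=[\Lambda:\Lambda_0].
\]
\end{defn}

We have $f\le\alpha$. Also $\nu_\alpha\ge0$ because $\X$ is minimal, and $\nu_f\ge0$ because $\L$ is globally generated. Hence \eqref{eq:P2} gives
\begin{equation}\label{eq:mono}
e\ge P(f)+\E(\alpha-f).
\end{equation}

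Any two regular semistable models, over possibly different extensions, have a common refinement obtained by two operations. The first is base change followed by minimal desingularization, which only subdivides $G$. The second is the blow-up of a smooth point of the special fiber. It raises $\ell$ by $1/n$, and it lowers both $\eps$ and the normalized self-intersection of $\omega_\Y$ by $1/n$. Consequently $e$, $\chi$ and $\varphi$ do not depend on $\Y$, and Zhang's formula \cite[Theorem~5.5]{Z93} for the minimal semistable model becomes
\begin{equation}\label{eq:global}
\om^2=\omega_a^2+\sum_ve_v\log N(v).
\end{equation}

On any regular model, Mumford's isomorphism identifies the Deligne pairing $\langle\omega,\omega\rangle$ with the product of $(\det R\Gamma(\omega))^{\otimes12}$ and the discriminant ideal \cite{Sa}. On $\Y$ the order of this ideal is the number of nodes. In mixed characteristic $H^1(\X,\omega_\X)$ may have torsion. We write $\theta\ge0$ for the length of its torsion submodule, so that the index of $\det R\Gamma(\omega_\X)$ over $\det R\Gamma(\omega_\Y)$ is $\chi-\theta$. Comparing $\X$ and $\Y$, we get
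\begin{equation}\label{eq:noether}
\delta=12(\chi-\theta)+\ell+\eps-e\;\le\;12\chi+\ell+\eps-e .
\end{equation}

Let $S_i$ be the set of vertices $y$ such that $C_y$ dominates $\Gamma_i$. The next lemma is a form of the monotonicity of weight functions under base change, compare \cite{MN,Wa}. We give a direct proof, which includes wild extensions.

\begin{lemma}\label{lem:cond}
We have $\alpha(y)\ge1-1/b_i$ for all $y\in S_i$.
\end{lemma}

\begin{proof}
Write $b=b_i$. Let $A_0$ be the local ring of $\X$ at the generic point of $\Gamma_i$, with uniformizer $z$, and let $\varpi$ be a uniformizer of $\O'$. Put $A=A_0\otimes\O'=\bigoplus_{k=0}^{n-1}A_0\varpi^k$. The local rings of the normalization $\tilde A$ are the valuation rings of the valuations $v_y$ attached to $C_y$ for $y\in S_i$. Since $v_y(z)=1/b$, we have $b\mid n$. By duality for finite morphisms, $\alpha(y)$ is the minimum of $v_y$ on the conductor $\{c: c\tilde A\subset A\}$.

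Let $l_k$ be the linear form giving the coefficient of $\varpi^k$. Write the Eisenstein polynomial of $\varpi$ as $(T-\varpi)\sum_k\xi_kT^k$. Then $\xi_{n-1}=1$, and $\xi_k$ has valuation $(n-1-k)/n$. Euler's formula for the dual basis of $(\varpi^k)$ gives $l_k(x)=l_{n-1}(\xi_kx)$.

Let $c$ lie in the conductor and let $m=\lfloor b(n-1-k)/n\rfloor$. Then $\xi_kz^{-m}\in\tilde A$, so $l_k(c)=z^ml_{n-1}(\xi_kz^{-m}c)\in z^mA_0$. As $b\mid n$, we have $\frac mb\ge\frac{n-1-k}{n}-\frac1b+\frac1n$. Thus $v_y(l_k(c)\varpi^k)\ge1-1/b$ for every $k$, and so $v_y(c)\ge1-1/b$.
\end{proof}

The measure $\nu_\alpha$ is supported on the union of the $S_i$. Hence Lemma~\ref{lem:cond} and \eqref{eq:P2}, with $\phi_2=0$, imply
\begin{equation}\label{eq:c1}
e-\eps\ge\E(\alpha).
\end{equation}

\begin{prop}\label{prop:ebeta}
We have $e\ge\beta^*$.
\end{prop}

\begin{proof}
Put $\psi(x)=\alpha(x)+\|(x)-\nu_\alpha\|^2$. We first show that
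\begin{equation}\label{eq:epsi}
e=\frac{g-1}{g}\Bigl(\E(\psi)+4g\int\psi\,\nu_\alpha\Bigr).
\end{equation}
Let $\zeta=g_\mu(\nu_\alpha,\cdot)$ and $N=\E(\zeta)=\int\zeta\,\nu_\alpha$. By \eqref{eq:adm} we have $\alpha+\gamma=c-(2g-2)\zeta$ for a constant $c$. So \eqref{eq:P1} gives $e=(4g-4)(c-(g-1)N)$. On the other hand $\psi=\alpha+\gamma-2\zeta+N=c+N-2g\zeta$, and the bracket in \eqref{eq:epsi} equals $4g(c-(g-1)N)$.

For $y\in S_i$ put $\lambda_i(y)=\deg(C_y\to\Gamma_i)/b_i$. The ramification index of $\rho$ along $C_y$ is $n/b_i$, so $\lambda_i$ is a probability measure on $S_i$. For a line bundle $\mathcal N$ on $\X$, the multidegree of $\rho^*\mathcal N$ is $\sum_i(\mathcal N\ldot b_i\Gamma_i)\lambda_i$. In particular $\nu_\alpha=\sum_i\nu(i)\lambda_i$. For a real function $\phi$ on the components of $\X_s$, write $\rho^*\langle\phi\rangle=[\tilde\phi]$. Then
\[
\tilde\phi|_{S_i}=\phi(i),\qquad\Delta\tilde\phi=\sum_i\Delta\phi(i)\,\lambda_i,\qquad\E(\tilde\phi)=\E(\phi).
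\]
Taking $\phi=\phi_i$ gives $\|\lambda_i-\nu_\alpha\|^2=u(i)$.

Now take $\phi(i)=\int\psi\,\lambda_i$. Convexity of $\|\cdot\|^2$ and Lemma~\ref{lem:cond} show that $\phi\ge w$. We have $\int\psi\,\nu_\alpha=\int\phi\,\nu$. Moreover $\int\psi\,\Delta\tilde\phi=\E(\phi)$, so $\E(\psi)-\E(\phi)=\E(\psi-\tilde\phi)\ge0$. Therefore $e\ge\frac{g-1}{g}J(\phi)\ge\beta^*$ by \eqref{eq:epsi} and Proposition~\ref{prop:comb}.
\end{proof}

\section{Break divisors and lattices of differentials}\label{sec:break}

In view of \eqref{eq:noether}, a bound on $\delta$ requires an upper bound on $\chi$. We obtain one by multiplying $\Lambda$ with a pencil of degree $g+1$ and averaging over the pencil. This is a local substitute for Moriwaki's application of the Bogomolov inequality to the kernel of $H^0(\omega)\otimes\O\to\omega$ in \cite{Mo1}.

Let $H$ be a connected metrized graph with a fixed vertex set and first Betti number $g_0(H)$. Let $\B(H)$ be the set of divisors consisting of one interior point of each edge outside some spanning tree. It is a finite union of open boxes, and we give it the Lebesgue measure, scaled to total mass one. We use the following facts about these \emph{break divisors} \cite{MZ,ABKS}. Each $B\in\B(H)$ is the only effective divisor in its class. The map $\B(H)\to\operatorname{Pic}^{g_0(H)}(H)$ is an open embedding which carries the measure to the Haar probability measure. Hence, for a divisor $W$ of degree $2g_0(H)$, the relation
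\begin{equation}\label{eq:inv}
B+B'\sim W
\end{equation}
defines a continuous measure-preserving involution $B\mapsto B'$ on an open subset of full measure of $\B(H)$.

Let $g_0=g_0(G)$ and orient the edges of $G$. Regard $H_1(G,\R)$ as a space of functions that are constant on edges. Choose an orthonormal basis $\vartheta_1,\dots,\vartheta_{g_0}$ for the $L^2$-product, and put $\kappa(x,y)=\sum_i\vartheta_i(x)\vartheta_i(y)$. By unimodularity of the cycle lattice, $\det(\vartheta_i(z_j))^2$ is constant for $\sum_j(z_j)\in\B(G)$ and vanishes at all other tuples of interior points. So a random $B\in\B(G)$ has one- and two-point densities
\[
\kappa(x,x)\qquad\text{and}\qquad\kappa(x,x)\kappa(y,y)-\kappa(x,y)^2;
\]
this is the transfer current theorem \cite{BP}. Zhang's explicit formula for $\mu$ reads $g\mu=Q+\kappa(x,x)dx$. Thus the random divisor $Q+B$ has expectation $g\mu$. We put
\[
I=\Ex\,g_\mu(Q+B,Q+B).
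\]
The proof of the next lemma shows that $I=\ell/8-\tau/2$, where $\tau$ is the tau constant of $G$. So $I$ is the tropical moment computed by de Jong and Shokrieh \cite{dJS}, and the inequality in the lemma is a known upper bound on $\tau$, see \cite{Ci}.

\begin{lemma}\label{lem:I}
We have $12I=\ell+\eps-2\varphi$ and $12I\ge\ell-\ell_\br$.
\end{lemma}

\begin{proof}
Let $R(x,y)=\gamma(x)+\gamma(y)-2g_\mu(x,y)$ be the effective resistance. Since $g_\mu(\mu,\cdot)=0$ and $\int\kappa(x,y)^2dy=\kappa(x,x)$, we have
\[
I=\int\gamma(x)\kappa(x,x)\,dx-\iint g_\mu\,\kappa^2\,dx\,dy=\frac12\iint R\,\kappa^2\,dx\,dy .
\]
Denote partial derivatives by subscripts, and fix $x$ in the interior of an edge. The function $R_x(x,\cdot)$ is continuous away from $x$ and has limits $\pm1$ on the two sides of $x$. Its derivative is $2\kappa(x,\cdot)$, because $\partial_x\partial_yg_\mu$ is the kernel of the projection onto the orthogonal complement of $H_1(G,\R)$. Thus $RR_x$ and $R_x^2$ are continuous in $y$. As $\kappa(x,\cdot)$ is a cycle, $\int(RR_x)_y\,\kappa\,dy=0$. This gives
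\[
2\int R\,\kappa^2\,dy=-\frac14\int R_y\,(R_x^2)_y\,dy=\frac12-\frac14\int R_x^2\;(2g\mu-K_G)(dy),
\]
where we used $\Delta R(x,\cdot)=2g\mu-K_G-2(x)$. The same formula and \eqref{eq:adm} show that, for every $y$,
\[
\int R_x^2\,dx=\int R(\cdot,y)\,(2g\mu-K_G)=\int\gamma\,\bigl((2g+2)\mu-K_G\bigr)=:4\tau .
\]
Integrating over $x$ yields $I=\ell/8-\tau/2$. This is the first claim, by the definitions of $\eps$ and $\varphi$.

Suppose that $x$ does not lie on a bridge. On the graph cut open at $x$, the function $\Phi=\frac12(1+R_x(x,\cdot))$ is harmonic with boundary values $0$ and $1$. Its derivative is $\kappa(x,\cdot)$ and its total flux is $\kappa_0=\kappa(x,x)>0$. So $\Phi$ carries the measure $\kappa^2dy$ to $\kappa_0\,dt$ on $[0,1]$. If $\Phi(y)=t\in(0,1)$, then $\min\bigl(\frac{\Phi}{t},\frac{1-\Phi}{1-t}\bigr)$ is continuous on $G$, equals $0$ at $x$ and $1$ at $y$, and has energy $\kappa_0/(t(1-t))$. Dirichlet's principle gives $R(x,y)\ge t(1-t)/\kappa_0$. Hence $\int R\,\kappa^2dy\ge\frac16$, and the second claim follows.
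\end{proof}

For $B\in\B(G)$ write $Q+B=\sum_{j=1}^g(z_j)$ and $E_j=Q+B-(z_j)$. We define a residual divisor $E_j'$ as follows.
\begin{enumerate}[(a)]
\item If $z_j$ comes from $Q$, let $E'_j=Q-(z_j)+B'$, where $B'$ is given by \eqref{eq:inv} on $G$ with $W=K_G-2Q+2(z_j)$.
\item If $z_j$ comes from $B$, let $B_0=B-(z_j)$ and let $Z$ be the unique cycle of $G$ disjoint from $B_0$. Contracting $Z$ to a vertex, we have $B_0\in\B(G/Z)$. Let $E'_j=Q+B_0'$, where $B'_0$ is given by \eqref{eq:inv} on $G/Z$, with $W$ the image of $K_G-2Q$.
\end{enumerate}
All $E_j'$ are defined and continuous on an open set $\B^\circ\subset\B(G)$ of full measure. In case (b), the pairs $(z_j,B_0)$ with given $Z$ range over $Z\times\B(G/Z)$, up to a null set, with a multiple of the product measure. Hence every bounded measurable function $F$ satisfies
\begin{equation}\label{eq:sym}
\Ex\sum_jF(z_j,E'_j)=\Ex\sum_jF(z_j,E_j).
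\end{equation}
Put
\[
\psi_j(y)=g_\mu\bigl(E_j+E'_j-K_G,\,(y)-(z_j)\bigr).
\]

\begin{lemma}\label{lem:forms}
Let $B\in\B^\circ$ have rational coordinates. Enlarge $L'$ and desingularize $\Y$ so that all $z_j$ are vertices. Then there are disjoint sections $x_1,\dots,x_g$ of $\Y$, with $x_j$ meeting $C_{z_j}$, and a basis $\eta_1,\dots,\eta_g$ of $\Lambda_0$, such that:
\begin{enumerate}[\upshape (i)]
\item $\eta_j$ generates $\omega_\Y$ along $x_j$ and vanishes on $x_i$ for $i\ne j$;
\item the vertical part of the divisor of $\eta_j$, as a section of $\omega_\Y$, is $[\psi_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=2g-1+\sum_y|K_G(y)|$. On each $C_y$ choose $q(y)$ distinct smooth points of $\Y_s$ with the following property. For every subset $S$ of these points, and every divisor $N$ supported on the nodes with coefficients in $[-M,M]$, the class $K_{C_y}+N-S$ contains no effective divisor of degree less than $\#S$. A general choice has this property, because the classes of $S$ fill a subvariety of dimension $\#S$ of the Picard variety, and there are finitely many $N$. For each point $z$ of $B$, choose any smooth point of $\Y_s$ on $C_z$. Lift all these points to sections $x_j$.

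Consider a section of $\omega_{\Y_s}$. Its residues at the nodes form a $1$-cycle on $G$ with coefficients in the residue field. For $z$ in $B$, its restriction to $C_z$ is a multiple of $dt/t$, so it vanishes at the chosen point only if this $1$-cycle avoids $z$. If it vanishes at all $g$ points, then the $1$-cycle is supported on a tree and is zero. The section is then regular on each $C_y$ and vanishes at $q(y)$ general points, so it is zero. Thus evaluation $\Lambda_0\to\bigoplus_jx_j^*\omega_\Y$ is an isomorphism, and there is a basis satisfying (i).

Write $\operatorname{div}(\eta_j)=\sum_{i\ne j}x_i+\mathcal H+[\phi]$ with $\mathcal H$ horizontal and effective, and let $E$ be the multidegree of $\mathcal H$. Then
\begin{equation}\label{eq:PL}
\Delta\phi=E_j+E-K_G,\qquad\phi(z_j)=0,
\end{equation}
so it remains to show that $E=E_j'$. The slopes of $\phi$ are bounded by the mass of the positive part of $\Delta\phi$, hence by $M-1$. The restriction of $\omega_\Y(-[\phi])$ to $C_y$ therefore has class $K_{C_y}+N$ with $N$ as above. Restricting $\mathcal H$ to $C_y$, we conclude that $E\ge Q-(z_j)$ in case (a) and $E\ge Q$ in case (b).

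In case (a), the effective divisor $E-Q+(z_j)$ is equivalent to $B'$ by \eqref{eq:PL}, so it equals $B'$. In case (b), the residues of the reduction of $\eta_j$ form a nonzero $1$-cycle avoiding $B_0$, that is, a nonzero multiple of $Z$. So $\phi$ vanishes on $Z$ and descends to $G/Z$. By \eqref{eq:PL}, the image of $E-Q$ on $G/Z$ is equivalent to $B_0'$, hence equal to it. Since $B_0'$ avoids the contracted vertex, $E-Q=B'_0$.
\end{proof}

\begin{lemma}\label{lem:pencil}
For every $B\in\B^\circ$ and every vertex $y$ of $G$ we have
\[
2\chi\le\sum_{j=1}^g\bigl(\psi_j(y)+f(z_j)\bigr)+f(y)+(g-1)\int f\,\nu_f .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $B$ is rational. Base change and desingularization change neither side, so we may use Lemma~\ref{lem:forms}. Choose a section $x_0$ meeting $C_y$ and disjoint from all $x_j$ and from the horizontal zeros of all $\eta_j$. Put $A=x_0+\dots+x_g$.

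The connecting map $\bigoplus_{j\ge1}\O(x_j)|_{x_j}\to H^1(\Y,\O)$ is dual to the evaluation map, so it is an isomorphism. Hence $H^1(\Y,\O(A))=0$, and some $s\in H^0(\Y,\O(A))$ generates $\O(A)$ along $x_0$.

The residues at $x_1,\dots,x_g$ identify $H^0(\omega_\Y(A))/\Lambda_0$ with $\O'^g$. The form $s\eta_j$ has poles only at $x_0$ and $x_j$, and its residue at $x_0$ has valuation $\psi_j(y)$. By the residue theorem, so does its residue at $x_j$. Therefore
\begin{equation}\label{eq:ind1}
[H^0(\omega_\Y(A)):\Lambda_0\oplus s\Lambda_0]=\sum_j\psi_j(y).
\end{equation}
We have $H^1(\omega_\Y(A))=0$ by duality. Also $H^1(\L(A))=0$, because $\L(A)$ is a quotient of $\Lambda\otimes\O(A)$. Riemann--Roch for vertical divisors then gives
\begin{equation}\label{eq:ind2}
\begin{aligned}
[H^0(\L(A)):H^0(\omega_\Y(A))]&=\frac1n\Bigl(([f]\ldot A)+\frac12([f]\ldot\L)\Bigr)\\
&=f(y)+\sum_jf(z_j)+(g-1)\int f\,\nu_f .
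\end{aligned}
\end{equation}
Finally, $H^0(\L(A))$ contains $\Lambda\oplus s\Lambda$, and $[\Lambda\oplus s\Lambda:\Lambda_0\oplus s\Lambda_0]=2\chi$. Adding \eqref{eq:ind1} and \eqref{eq:ind2} proves the lemma.
\end{proof}

\begin{prop}\label{prop:key}
We have $\displaystyle\chi+I\le\frac{g}{4g-4}\,P(f)$.
\end{prop}

\begin{proof}
We have $\Ex\sum_jE_j=g(g-1)\mu$ and $\Ex\sum_jg_\mu(E_j,z_j)=I-g\int\gamma\,\mu$. By \eqref{eq:sym} the same holds for $E_j'$. By \eqref{eq:adm} we have $g_\mu(K_G,(z_j)-(y))=\gamma(y)-\gamma(z_j)$. Hence
\[
\Ex\sum_j\psi_j(y)=g\gamma(y)+g\int\gamma\,\mu-2I .
\]
Take the expectation in Lemma~\ref{lem:pencil}, and then integrate over $y$ against the probability measure $\nu_f$, which is supported on vertices. We obtain
\[
2\chi+2I\le g\int(f+\gamma)(\mu+\nu_f),
\]
and \eqref{eq:P1} finishes the proof.
\end{proof}

\begin{prop}\label{prop:local}
We have
\[
(2g+1)e+(2g-2)\varphi\ge(g-1)\delta\qquad\text{and}\qquad 3g\,e\ge(g-1)\delta .
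\]
\end{prop}

\begin{proof}
By \eqref{eq:noether} and Lemma~\ref{lem:I} we have $\delta\le12(\chi+I)+2\varphi-e$. Using Proposition~\ref{prop:key} and \eqref{eq:mono}, we find
\begin{equation}\label{eq:first}
(2g+1)e+(2g-2)\varphi-(g-1)\delta\ge3ge-12(g-1)(\chi+I)\ge3g\,\E(\alpha-f).
\end{equation}
This proves the first inequality.

We claim that $f$ has nonzero slope on every bridge. Otherwise, since $\Lambda$ generates $\L$, some regular differential on $X_{L'}$ generates $\omega_\Y$ at the corresponding node. Its residue along the annulus of this node is then a unit. But this annulus is the only end of a wide open subspace of the curve, so the residue is zero by the rigid residue theorem \cite[\S4]{Co}.

On each bridge, one of $\alpha$ and $\alpha-f$ therefore has a nonzero integer slope. So $\E(\alpha)+\E(\alpha-f)\ge\ell_\br$. With Lemma~\ref{lem:I} and \eqref{eq:c1} we get
\[
e-2\varphi=(e-\eps)+12I-\ell\ge\E(\alpha)-\ell_\br\ge-\E(\alpha-f).
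\]
Adding $g-1$ times this to \eqref{eq:first} gives the second inequality.
\end{proof}

\section{Heights on the moduli space}\label{sec:heights}

We return to the global situation and assume $g\ge3$. Constants depend only on $g$ and $h$, unless stated otherwise. Let $M$ be the moduli scheme over $\Q$ of curves of genus $g$ with level $3$ structure, and let $\overline M$ be the normalization of $\overline M_g$ in $M$. The universal curve extends to a stable curve over $\overline M$, see \cite[2.24]{AJ}. The height $h$ comes from an ample line bundle $A$ on $\overline M$.

We use Yuan's construction of admissible metrics in families \cite[\S\S2--3]{Yu}. For a family of curves over a smooth quasi-projective variety $S$, the admissible metrics make the relative dualizing sheaf an adelic line bundle in the sense of \cite{YZ}. Moreover, there is an adelic $\Q$-line bundle $\overline N$ on $S$ whose height function is $\gs(X)/d$, see also \cite[Theorem~1.4]{GZ}. The degree of its geometric part on a curve $T\subset S$ is the invariant $\gs$ of the fiber over the function field of $T$. This degree is nonnegative by the Hodge index theorem in characteristic zero \cite[\S1.4]{Z10}.

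\begin{lemma}\label{lem:gs}
For every $\eta>0$ there is a constant $C_\eta$ such that $\gs(X)\ge-d\,(\eta\,h(X)+C_\eta)$ for all $X$ of genus $g$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is rational. By noetherian induction, it suffices to prove the bound on a dense open subset of each smooth irreducible locally closed $S\subset M$. Shrinking $S$, we may assume that its complement in its closure $\overline S\subset\overline M$ is the support of a section of a power of $A$.

An adelic line bundle is a limit of model line bundles, with errors bounded by arbitrarily small multiples of a boundary divisor. So there are a smooth projective compactification $S'\to\overline S$ of $S$ and a $\Q$-line bundle $N'$ on $S'$ such that
\[
|h_{\overline N}-h_{N'}|\le\tfrac\eta3\,h+O(1)\ \text{ on }S(\overline\Q),\qquad
|\deg_T\overline N-(N'\ldot T)|\le\tfrac\eta3\,(A\ldot T)
\]
for all curves $T\subset S'$ that meet $S$. Hence $N'+\frac\eta3A$ has nonnegative degree on all such curves. By the duality between pseudo-effective divisors and movable curves \cite{BDPP}, it is pseudo-effective. Then $N'+\frac{2\eta}{3}A$ is big, so its height is bounded below on a dense open set. On this set $h_{\overline N}\ge-\eta h-O(1)$.
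\end{proof}

\begin{lemma}\label{lem:arch}
There is a constant $C_0$ such that, for every compact Riemann surface $\Sigma$ of genus $g$ and every $L^2$-orthonormal basis $\eta_1,\dots,\eta_g$ of $H^0(\Sigma,\omega)$,
\[
\log\sup_\Sigma\sum_j\|\eta_j\|^2_{\mathrm{Ar}}\le C_0\,(\varphi(\Sigma)+1).
\]
\end{lemma}

\begin{proof}
Let $t\ge1$ be a Green function for the boundary divisor of $\overline M(\CC)$. Fix a continuous metric on the relative dualizing sheaf of the stable curve over $\overline M(\CC)$. By compactness, the supremum norm of a differential for this metric is at most a constant times its $L^2$-norm. The Arakelov metric is part of an adelic line bundle, so the logarithm of its ratio to the fixed metric is $O(t)$. Thus the left hand side is $O(t)$.

Near the boundary, $\Sigma$ contains an essential annulus whose modulus is at least a constant times $t$. By the Schwarz lemma, $t=O(\max(1,\operatorname{sys}(\Sigma)^{-1}))$, where $\operatorname{sys}$ is the hyperbolic systole. Finally, $\varphi(\Sigma)\ge10^{-7}g^{-5/3}\max(1,\operatorname{sys}(\Sigma)^{-1})$ by \cite[Theorem~1.13]{YYZ}.
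\end{proof}

Put
\[
\Xi=\om^2-\frac{g-1}{2g+1}\log\Di .
\]
The next lemma uses the invariant-theoretic method of Bost \cite{Bo} and Zhang \cite{Z96}.

\begin{lemma}\label{lem:git}
There are $c_1,C_1>0$ such that $\Xi\ge c_1d\,h(X)-C_1(\varphi_\infty+d)$ for all non-hyperelliptic $X$ of genus $g$.
\end{lemma}

\begin{proof}
Let $\overline\Lambda$ be $H^0(\X,\omega)$ with its $L^2$-metrics. Let $H$ be the height of the canonical image of $X$ in $\mathbb P(\overline\Lambda)$, that is, the self-intersection of $\overline{\O(1)}$ on its closure. At a finite place $\O(1)$ pulls back to the bundle $\L$ of Section~\ref{sec:base}, and $P(f)\le e$ by \eqref{eq:mono}. At an infinite place its squared norm is $\|\cdot\|_{\mathrm{Ar}}^2/\sum_j\|\eta_j\|^2_{\mathrm{Ar}}$, and both metrics have nonnegative curvature. So Lemma~\ref{lem:arch} gives
\begin{equation}\label{eq:H1}
H\le\om^2+(2g-2)C_0(\varphi_\infty+d).
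\end{equation}

The Chow form of the canonical curve spans a line in the space of forms of bidegree $(2g-2,2g-2)$ on $\overline\Lambda\times\overline\Lambda$. The arithmetic degree of this line is $-H+O(d)$, see \cite[\S4.3]{BGS}. Choose $\mathrm{SL}_g$-invariants $T_0,\dots,T_N$ of such forms, with integer coefficients and of the same degree $m$, that embed the GIT quotient. Each $T_i$ maps the $m$-th power of the line to $(\det\overline\Lambda)^{-m(4g-4)/g}$. These maps are integral and have bounded archimedean norms. Hence
\begin{equation}\label{eq:H2}
\frac dm\,h_T(X)\le H-\frac{4g-4}{g}\,\widehat{\deg}\,\overline\Lambda+O(d),
\end{equation}
where $h_T$ is the absolute Weil height of $(T_0:\dots:T_N)$.

Canonical curves are Chow stable, by Clifford's theorem and \cite[Theorem~4.12]{Mu}. So $(T_0:\dots:T_N)$ is an injective morphism on the non-hyperelliptic locus of $M_g$. It is birational onto its image on every irreducible subvariety, and noetherian induction gives $h=O(h_T+1)$.

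The arithmetic Noether formula \cite{MB} for a semistable model, together with \eqref{eq:noether}, gives
\[
12\,\widehat{\deg}\,\overline\Lambda\ge\om^2+\log\Di+\sum_\sigma\bigl(\delta_{\mathrm{Fal}}(X_\sigma)-4g\log2\pi\bigr).
\]
Faltings' invariant $\delta_{\mathrm{Fal}}$ is bounded below in terms of $g$ by \cite{W1}. Inserting this and \eqref{eq:H1} into \eqref{eq:H2}, we get
\[
\frac dm\,h_T(X)\le\frac{2g+1}{3g}\,\Xi+O(\varphi_\infty+d).\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:beta}, Theorem~\ref{thm:disc} and Theorem~\ref{thm:opt}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Apply Propositions~\ref{prop:ebeta} and~\ref{prop:comb} to each term of \eqref{eq:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Part (i) follows from \eqref{eq:global} and the second inequality of Proposition~\ref{prop:local}. By the definition of $\gs(X)$, we can rewrite \eqref{eq:global} as
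\[
\om^2=\frac{2g-2}{2g+1}\bigl(\gs(X)+\varphi_\infty\bigr)+\sum_v\Bigl(e_v+\frac{2g-2}{2g+1}\varphi_v\Bigr)\log N(v).
\]
So (ii) follows from the first inequality. Averaging the two local inequalities gives
\[
e_v+\frac{g-1}{2g+1}\varphi_v\ge\frac12\Bigl(\frac{g-1}{2g+1}+\frac{g-1}{3g}\Bigr)\delta_v=\frac{g-1}{2g+1}\cdot\frac{5g+1}{6g}\,\delta_v ,
\]
and (iii) follows from this, \eqref{eq:global} and \eqref{eq:wilms}.

The reduction graph of a geometrically irreducible semistable fiber is a wedge of $\delta_v$ circles of length one. For this graph $e_v=\eps_v=\frac{g-1}{3g}\delta_v$ and $\varphi_v=\frac{g-1}{6g}\delta_v$, see \cite{Mo2,Z10}. Both local inequalities are then equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Theorem~\ref{thm:disc}(ii) says that
\[
\frac{2g+1}{2g-2}\,\Xi\ge\varphi_\infty+\gs(X).
\]
If $X$ is hyperelliptic, then $\gs(X)=0$ by \cite[Corollary~1.3.3]{Z10}, and so $\Xi>0$. Otherwise we add $C_1$ times this inequality to the one in Lemma~\ref{lem:git}. The terms $\varphi_\infty$ cancel, and Lemma~\ref{lem:gs} with $\eta=c_1/(2C_1)$ yields
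\[
\Bigl(1+\frac{2g+1}{2g-2}\,C_1\Bigr)\Xi\;\ge\;c_1d\,h(X)-C_1d+C_1\gs(X)\;\ge\;d\Bigl(\frac{c_1}{2}\,h(X)-C_1(1+C_\eta)\Bigr).
\]
The optimality statement follows from Proposition~\ref{prop:twist} below, applied to hyperelliptic curves of arbitrarily large height.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Quadratic twists}\label{sec:twist}

Let $F\in\Z[x]$ be monic and separable of degree $2g+2$, and let $X^{(t)}$ be the curve $y^2=tF(x)$ over $\Q$.

\begin{prop}\label{prop:twist}
Let $p\equiv1\pmod{8\operatorname{disc}F}$ be a prime. In passing from $X^{(1)}$ to $X^{(p)}$, the number $\om^2$ increases by exactly $(2g-2)\log p$, and $\log\Di$ increases by exactly $(4g+2)\log p$.
\end{prop}

\begin{proof}
The two curves have the same $\omega_a^2$. They are isomorphic over $\Q_l$ for $l\mid2\operatorname{disc}F$, since $p$ is a square there. At all other primes both have good reduction, except for $X^{(p)}$ at $p$.

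At $p$, the Weierstrass model of $X^{(p)}$ has fiber $2\Gamma_0$ and $2g+2$ ordinary double points. Resolving them gives the fiber of Example~\ref{ex:star}, whose Euler characteristic is $2g+4$. The curve acquires good reduction over the tame extension generated by $\sqrt p$, so \eqref{eq:saito} gives $\delta_p=4g+2$.

The graph $G$ is a tree with a single vertex $y_0$ of positive genus, and $C_{y_0}$ is the only component dominating $\Gamma_0$. So $\mu=\nu_\alpha=(y_0)$ and $\gamma(y_0)=0$. Let $A_0$ be the local ring at $\Gamma_0$; it has uniformizer $y$. The ring $A_0[\sqrt p]$ has normalization $A_0[\sqrt p/y]$, and its conductor is generated by $y$. Hence $\alpha(y_0)=\frac12$, and \eqref{eq:P1} gives $e_p=2g-2$.
\end{proof}

Along this family $\Xi$ and $h$ are constant, while $\log\Di$ tends to infinity. So the coefficient $\frac{g-1}{2g+1}$ cannot be increased in any genus. Comparison with Example~\ref{ex:star} also shows that $e_p=\beta^*_p$, so both inequalities of Theorem~\ref{thm:beta} are exact at $p$.

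\subsection{Conductors}

Let $r_v$ be the number of geometric components of $\X_v$, and let $\mathfrak N$ be the norm of the conductor of the Jacobian of $X$. Put $H_g=1+\frac12+\dots+\frac1g$.

\begin{cor}
Every minimal arithmetic surface of genus $g\ge2$ satisfies
\[
\om^2>\frac{(g-1)(5g+1)}{6g(2g+1)}\Bigl(\log\mathfrak N+\sum_v(r_v-1)\log N(v)\Bigr)+d\Bigl(\frac{g(g+2)}{2g+1}-H_g\Bigr).
\]
\end{cor}

\begin{proof}
The space $H^1(\X_{\bar v},\Q_l)$ is the space of inertia invariants of $H^1(X_{\bar K},\Q_l)$, see \cite{Bl}. By \eqref{eq:saito}, the first bracket therefore equals $\log\Di$. Now combine Theorem~\ref{thm:disc}(iii) with the bound $(g-1)\varphi(X_\sigma)>g(g+2)-(2g+1)H_g$ of \cite[Theorem~1.1]{W3}.
\end{proof}

The last term alone is Wilms' bound on $\omega_a^2$ from \cite{W3}. The corollary adds at least $\frac{11}{60}\log N(v)$ to it for each place of bad reduction, whatever the reduction type.

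\end{document}
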